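\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\G}{\mathrm G}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\F}{\mathrm F}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gu}{\mathfrak u}
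\newcommand{\gz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Closed G$_2$-structures with a reductive group]{Closed G$_{\mathbf 2}$-structures with a reductive group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the reductive Lie algebras of automorphism groups of closed non-parallel $\G_2$-structures, together with their principal isotropy subalgebras, in every cohomogeneity. Each of them occurs on a complete manifold. We then determine those which belong to a closed unimodular group with compact orbit space. In particular, on a simply connected manifold, a closed connected reductive group of automorphisms with compact orbit space is abelian, locally isomorphic to $\SL(2,\R)$, or transitive. This extends the classification of transitive reductive groups due to Podest\`a and Raffero.
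\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a connected $7$-manifold. A definite $3$-form $\f$ on $\M$ determines a Riemannian metric $g_\f$, and it is called a closed $\G_2$-structure if $d\f=0$. Such forms are the starting point for the constructions of compact manifolds with holonomy $\G_2$ and for the Laplacian flow (see e.g.~\cite{Bry,Joy}). Most explicit examples are found by imposing symmetry, so one would like to know which Lie groups can be contained in the group $\Aut(\M,\f)$ of diffeomorphisms preserving $\f$.

Assume that $\f$ is closed and not parallel. Podest\`a and Raffero proved in \cite{PR1} that $\Aut(\M,\f)$ has abelian Lie algebra when $\M$ is compact. In \cite{PR}, they considered a transitive reductive group $\G\subseteq\Aut(\M,\f)$ with no proper transitive normal subgroup. They showed that its Lie algebra is $\su(2,1)\oplus\R$ or $\so(4,1)\oplus\R$, and that the universal cover of $\M$ is $\mathcal O\times\R$, where
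\begin{equation}\label{O}
\mathcal O=\SU(2,1)/\mathrm T^2\qquad\text{or}\qquad\mathcal O=\SO_0(4,1)/\mathrm U(2).
\end{equation}
The $3$-form is then induced by one of the invariant symplectic half-flat structures on $\mathcal O$ described in \cite{PR2}.

For intransitive actions, Cleyton and Swann \cite{ClSw} listed the principal orbits of the compact groups preserving a $\G_2$-structure with cohomogeneity one, and they studied closed structures when the group is simple. Complete Laplacian solitons with such symmetry are constructed in \cite{HN}, and actions of a $3$-torus are investigated in \cite{YZ}. Examples with $\SL(2,\R)$-symmetry were found by Fino and Raffero \cite{FiRa}.

Here we ask what becomes of the theorem of \cite{PR} without transitivity. Our first result makes no assumption on the orbits or on the metric. We denote by $\gl$ any of the four semisimple Lie algebras of dimension six,
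\[
2\su(2),\qquad \su(2)\oplus\gsl(2,\R),\qquad 2\gsl(2,\R),\qquad \gsl(2,\CC),
\]
and by $X_0\in\gl$ an element such that $\ad X_0$ has eigenvalues $0,i,-i$, each of multiplicity two. It is unique up to automorphisms.

\begin{theorem}\label{A}
Let $\f$ be a closed non-parallel $\G_2$-structure on $\M$, and let $\G\subseteq\Aut(\M,\f)$ be a connected reductive Lie subgroup with principal isotropy subalgebra $\gh$. Then the pair $(\gg,\gh)$ appears in Table \ref{T}. Conversely, every pair in Table \ref{T} arises from a closed non-parallel $\G_2$-structure with complete metric.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
n.&$\gg$&$\gh$&cohomogeneity\\ \hline\hline
1&any reductive algebra of dimension $\le6$&$0$&$7-\dim\gg$\\ \hline
2&$\gl$&$\R X_0$&2\\ \hline
3&$\gl\oplus\R Z$&$\R X_0$ or $\R(X_0+Z)$&1\\ \hline
4&$\su(3)$, $\su(2,1)$&$\su(2)$&2\\ \hline
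5&$\su(3)\oplus\R$, $\su(2,1)\oplus\R$&$\su(2)$&1\\ \hline
6&$\su(3)$, $\su(2,1)$&$\gt^2$&1\\ \hline
7&$\so(5)$, $\so(4,1)$&$\gu(2)\subset\so(4)$&1\\ \hline
8&$\su(2,1)\oplus\R$&$\gt^2$&0\\ \hline
9&$\so(4,1)\oplus\R$&$\gu(2)\subset\so(4)$&0\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The pairs $(\gg,\gh)$. In n.4--9, $\gh$ is embedded in the semisimple part of $\gg$ in the standard way.}\label{T}
\end{table}

Applied to a Levi factor, Theorem \ref{A} restricts arbitrary automorphism groups. For instance, their Lie algebras never contain $\gsl(3,\R)$ or $\so(3,2)$.

The second half of the theorem shows that completeness does not shorten the list. In contrast, most of the rigidity found in \cite{PR1,PR} survives when the orbit space is only assumed to be compact.

\begin{theorem}\label{B}
Let $\f$ be a closed non-parallel $\G_2$-structure on $\M$, and let $\G\subseteq\Aut(\M,\f)$ be a closed unimodular subgroup, possibly disconnected, such that $\M/\G$ is compact. If $\gg$ is reductive and not abelian, then one of the following holds:
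\begin{enumerate}[\rm i)]
\item $\gg\cong\gsl(2,\R)$;
\item $\gg\cong\gsl(2,\R)\oplus\R^3$, and $\G$ has infinitely many components;
\item $\gg\cong\su(2,1)$ or $\so(4,1)$, and the universal cover of $\M$ is equivariantly diffeomorphic to $\mathcal O\times\R$, with $\mathcal O$ as in \eqref{O} and $\f=dt\W\omega_t+\psi_t$ for a family $(\omega_t,\psi_t)$ of invariant $\SU(3)$-structures;
\item $\gg\cong\su(2,1)\oplus\R$ or $\so(4,1)\oplus\R$, and $\G$ is transitive.
\end{enumerate}
All these Lie algebras occur.
\end{theorem}

Unimodularity is automatic if $\G$ is connected, if $\gg$ is semisimple, or if $\G$ contains a cocompact lattice. The last condition holds for the automorphism group of the universal cover of a compact manifold. We therefore obtain the following.

\begin{corollary}
Let $\f$ be a closed non-parallel $\G_2$-structure on $\M$.
\begin{enumerate}[\rm i)]
\item If $\M$ is simply connected, then a closed connected reductive subgroup of $\Aut(\M,\f)$ with compact orbit space is abelian, locally isomorphic to $\SL(2,\R)$, or transitive.
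\item If $\M$ is compact and the automorphism group of its universal cover $\widetilde\M$ has reductive Lie algebra, then either this algebra is abelian, $\gsl(2,\R)$ or $\gsl(2,\R)\oplus\R^3$, or $\widetilde\M\cong\mathcal O\times\R$.
\end{enumerate}
\end{corollary}

The paper is organized as follows. Section \ref{S2} collects some linear algebra and two general lemmas. Theorem \ref{A} is proved in Section \ref{S3}, where the transitive case is quoted from \cite{PR}. Theorem \ref{B} is proved in Section \ref{S4}. The main tools there are the multi-moment maps of Madsen and Swann \cite{MS}.

\subsection*{Notation}
Lie algebras are denoted by the gothic letters corresponding to their groups, and $\G^0$ is the identity component of $\G$. We write $\gg=\gg_s\oplus\gz$, with $\gg_s$ semisimple and $\gz$ the center, and $B$ for the Killing form of $\gg_s$. The vector field generated by $X\in\gg$ is $\wh X$. We omit the hat inside differential forms.

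\section{Preliminaries}\label{S2}

The metric, the volume form and the cross product of $\f$ are defined by
\[
6\,g_\f(v,w)\,\vol=\iota_v\f\W\iota_w\f\W\f,\qquad g_\f(v\times w,\cdot)=\f(v,w,\cdot),
\]
and $|v\times w|=|v\W w|$. If $d\f=0$, then $d{*\f}=\tau\W\f$ for a unique $2$-form $\tau$ with values in $\gg_2$, and $\f$ is parallel exactly when $\tau\equiv0$. We will use the following standard facts, which can be read off from the normal form of $\f$ (see \cite{Bry,HL}).

\begin{enumerate}[(L1)]
\item For a unit vector $e$, the map $J=e\times\cdot$ is a complex structure on $e^\perp$. We have $\f=e^\flat\W\sigma+\re\Omega$ and $6\,\vol=e^\flat\W\sigma^3$, where $\sigma$ is the K\"ahler form and $\Omega$ is a complex volume form. The stabilizer of $e$ in $\gg_2$ is $\su(3)$. The form $\iota_v\re\Omega$ has rank four for all non-zero $v\in e^\perp$. A non-zero element of $\gg_2$ has rank four or six.

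\item A $4$-plane $D$ is \emph{coassociative} if $\f|_D=0$. In that case $D^\perp$ is \emph{associative}, i.e., closed under the cross product, and $\vol=\f|_{D^\perp}\W\vol_D$ for the orientation of $D$ in which the forms $\iota_v\f|_D$ span $\Lambda^2_+D^*$. Hence, if $0\neq\xi\in\Lambda^2D$ and $\xi\W\xi\geq0$, then $\f(\xi,\cdot)$ is non-zero on $D^\perp$. If $A\in\gg_2$ has rank four, its image is coassociative, and $A$ acts on it as a multiple of a complex structure inducing the \emph{opposite} orientation.

\item Let $\theta^1,\theta^2,\theta^3$ be a basis of $(\R^3)^*$, and let $E$ be a $4$-dimensional vector space. A triple $\omega_i\in\Lambda^2E^*$ is \emph{positive} if $\omega_i\W\omega_j=\Gamma_{ij}v_E$, with $v_E\neq0$ and $\Gamma$ positive definite. For such a triple, the $3$-form $c\,\theta^{123}+\sum\theta^i\W\omega_i$ on $\R^3\oplus E$ is definite for exactly one sign of $c\ne0$. This sign is constant along paths of positive triples, and it changes when one $\omega_i$ changes sign. In the definite case $\R^3\perp E$, and the metric on $\R^3$ and the volume density are
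\[
|c|^{2/3}(\det\Gamma)^{-1/3}\,\Gamma,\qquad \tfrac12\left(|c|\det\Gamma\right)^{1/3}|\theta^{123}\W v_E|.
\]
\end{enumerate}

An element $X$ of an isotropy subalgebra $\gg_x$ acts on $T_x\M$ by some $A\in\gg_2$, and $A\wh U_x=\wh{[X,U]}_x$ for $U\in\gg$. The map $U\mapsto(\wh U_x,\nabla\wh U_x)$ is injective and $\gg_x$-equivariant. Thus $\gg_x$ is compactly embedded in $\gg$. In particular, its elements are \emph{elliptic}: $\ad X$ is semisimple with imaginary eigenvalues.

Closed subgroups of $\Aut(\M,\f)$ act properly, so the slice theorem and the principal orbit theorem apply to them \cite{Pal}. If $\G$ is connected but not closed, then $\gg$ is an ideal in the Lie algebra of the closure $\overline\G$, and by principal points we mean those of $\overline\G$. In either case, the \emph{principal isotropy subalgebra} $\gh=\gg_p$, with $p$ principal, is well defined up to automorphisms of $\gg$. It acts trivially on the normal space of $\G\cdot p$.

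The first lemma is a maximum principle for multi-moment maps.

\begin{lemma}\label{max}
Let $d\f=0$, and let $X,Y$ be vector fields preserving $\f$ which are linearly independent over $\R$. A function $f$ on $\M$ with $df=\f(X,Y,\cdot)$ does not attain a minimum.
\end{lemma}
\begin{proof}
The form $X^\flat\W{*\f}=\pm\frac12\iota_X\f\W\f$ is closed, and so is $Y^\flat\W{*\f}$. Since ${*df}=\pm X^\flat\W Y^\flat\W{*\f}$, we get
\[
\pm\, d{*df}=Y^\flat\W dX^\flat\W{*\f}=Y^\flat\W X^\flat\W d{*\f}.
\]
Therefore $|\Delta f|\leq|d{*\f}|\,|X\W Y|=|d{*\f}|\,|df|$, and $\Delta f=df(V)$ for a locally bounded vector field $V$. If $f$ attains a minimum, it is constant by Hopf's maximum principle \cite[Thm.~3.5]{GT}. Then $Y=uX$ on the set where $X\neq0$, for some function $u$. The Killing equation gives $du=0$, so $Y$ is a constant multiple of $X$, a contradiction.
\end{proof}

The second lemma is the usual averaging argument for proper actions.

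\begin{lemma}\label{stokes}
Let a unimodular Lie group $\mathrm L$ act properly on an oriented $n$-manifold $\N$, preserving the orientation, with $\N/\mathrm L$ compact.
\begin{enumerate}[\rm i)]
\item If $\beta$ is an invariant $(n-1)$-form with $d\beta\geq0$, then $d\beta=0$.
\item For every Lie group homomorphism $\pi:\mathrm L\to\R$ there is $f\in C^\infty(\N)$ with $f(gx)=f(x)+\pi(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a compactly supported smooth function $c\geq0$ with $\int_{\mathrm L}g^*c\,dg=1$. By the invariance of $\beta$ and unimodularity,
\[
\int_\N dc\W\beta=\int_{\mathrm L}\int_\N (g^*c)\,dc\W\beta\,dg=\int_\N c\;d\Big(\int_{\mathrm L}(g^{-1})^*c\,dg\Big)\W\beta=0.
\]
Hence $\int_\N c\,d\beta=0$, which gives i). For ii), take $f(x)=-\int_{\mathrm L}\pi(g)c(gx)\,dg$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{S3}

\subsection{The possible pairs}
Fix a principal point $p$ with $\tau_p\neq0$, and let $\gh=\gg_p$.

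If $\G\cdot p$ is open, then $\G$ is transitive. Let $\G'$ be a minimal transitive connected normal subgroup. By \cite[Thm.~1.1 and Sect.~3.3]{PR}, the pair $(\gg',\gg'_p)$ is n.8 or n.9. An element of $\gg$ commuting with $\gg'$ is determined by its value at $p$, which is fixed by $\gg'_p$. The fixed space of $\gg'_p$ is a line, spanned by the center of $\gg'$. Hence $\gg=\gg'$.

Otherwise $\dim\gg-\dim\gh\leq6$, and $\gh$ fixes a normal vector, so $\gh\subseteq\su(3)$. As in \cite[Sect.~3]{ClSw}, we go through the subalgebras of $\su(3)$. The algebra $\gh$ centralizes the non-zero element $\tau_p$ of $\gg_2=\su(3)\oplus\CC^3$. This excludes $\su(3)$ and $\so(3)$, and leaves $0$, $\R$, $\su(2)$, $\gt^2$ and $\gu(2)$. Recall that $T_p\M$ is the sum of $\gg/\gh$ and a trivial module.

If $\gh=0$, we are in case n.1.

If $\gh=\R X$, then $\dim\gg\leq7$, and $\ad X$ has rank at least four by (L1). Thus $\gg_s=\gl$, and the rank is exactly four. By (L2), we can rescale $X$ so that the non-zero eigenvalues of $\ad X$ are $\pm i$. This gives n.2 and n.3.

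If $\gh=\su(2)$, then $\dim\gg\leq9$, and the $\gh$-module $\gg$ contains $\CC^2$. A simple ideal of dimension three or six contains only trivial and adjoint modules, and the compactly embedded $\so(3)\subset\gsl(3,\R)$ gives modules of odd dimension. So $\gg_s$ is $\su(3)$ or $\su(2,1)$, and we obtain n.4 and n.5.

If $\gh=\gt^2$ or $\gu(2)$, then $\gg/\gh\cong\CC^3$, and $\gt^2$ is its own centralizer in $\gg$. The center of $\gg$ lies in $\gh$ and acts trivially on $T_p\M$, so it is zero. Thus $\gg$ is semisimple, of dimension $8$ or $10$ respectively, and $\gt^2$ is a compactly embedded Cartan subalgebra. In dimension $8$ we get n.6. In dimension $10$, the algebra $\gg$ is a real form of $\so(5,\CC)$, and $\gh$ is either $\gu(2)\subset\so(4)$ or $\so(3)\oplus\so(2)$. The latter acts irreducibly on $\gg/\gh$, so we get n.7.

\subsection{Complete examples}
By passing to ideals of $\gg$, it is enough to realize n.3, n.5, n.8, n.9, the compact algebras in n.6 and n.7, and the algebras $\R^6$, $\gsl(2,\R)\oplus\R^3$ and $\su(2)\oplus\R^3$ in n.1. Note that $(\gl,0)$ is obtained from $(\gl\oplus\R Z,\R(X_0+Z))$.

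Several of these are known. The pairs n.8 and n.9 are those of \cite{PR}. The compact algebras in n.6 and n.7 are realized by the complete shrinking solitons on $\Lambda^2_-\CC\mathrm P^2$ and $\Lambda^2_-S^4$ of \cite{HN}. The algebra $\R^6$ is realized on the $7$-torus in \cite{PR1}. By \cite[Prop.~4.10]{FiRa}, there are left-invariant closed non-parallel $\G_2$-structures on certain unimodular groups
\begin{equation}\label{FR}
\SL(2,\R)\times(\R\ltimes\R^3),
\end{equation}
and the subgroup $\SL(2,\R)\times\R^3$ acts freely on them.

For $\su(2)\oplus\R^3$, let $\varrho$ be the radius on $\R^4$, and let $e^1,e^2,e^3$ be the standard left-invariant coframe on $S^3$. The flat structure on $\R^3\times\R^4$ is
\[
\pm dz^{123}+\sum dz^i\W d\big(a_i(\varrho)e^i\big),\qquad a_i=\varrho^2/2.
\]
Add to $a_1$ a non-zero $C^1$-small function with compact support in $(0,\infty)$. The new form is closed, definite and complete. By (L3), $|\partial_{z^1}|^2/|\partial_{z^2}|^2=a_1a_1'/(a_2a_2')$. This function equals $1$ on an open set, but not everywhere. Ricci-flat metrics and their Killing fields are real analytic, so the form is not parallel.

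\begin{proposition}\label{examples}
For each pair in n.$3$ and n.$5$, there is an invariant complete closed non-parallel $\G_2$-structure on $I\times\G/\mathrm H$, for some open interval $I$.
\end{proposition}
\begin{proof}
Take $\G=\G_s\times S^1$ with $\G_s$ linear, and let $ds$ be the $1$-form dual to the generator of $S^1$. In n.3, write $\gh=\R(X_0+zZ)$ with $z\in\{0,1\}$. We first describe invariant $1$-forms $\eta,\zeta$ and invariant $2$-forms $\alpha,\beta$ on $\G/\mathrm H$, and a space $W$ of closed invariant $2$-forms.

\begin{enumerate}[a)]
\item If $\gl$ has two simple ideals, take a coframe of the first with $d(e^1+ie^2)=ie^3\W(e^1+ie^2)$ and $de^3=\pm e^{12}$, the sign depending on its type. Take a similar coframe $f^j$ of the second, and let $X_0=e_3-f_3$. Put
\begin{gather*}
\eta=e^3+f^3,\qquad\zeta=ds-ze^3,\\
\beta+i\alpha=(e^1+ie^2)\W(f^1+if^2),\qquad W=\Span(e^{12},f^{12}).
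\end{gather*}
\item If $\gl=\gsl(2,\CC)$, take a complex coframe with $d\theta^\pm=\pm\theta^0\W\theta^\pm$ and $d\theta^0=\theta^+\W\theta^-$, and let $\theta^0(X_0)=i$, $\theta^\pm(X_0)=0$. With $\sigma_\pm=i\theta^\pm\W\overline{\theta^\pm}$, put
\begin{gather*}
\eta=2\re\theta^0,\qquad\zeta=ds-z\im\theta^0,\\
\alpha=\sigma_++\sigma_-,\qquad\beta=\sigma_+-\sigma_-,\qquad W=\Span(\re d\theta^0,\im d\theta^0).
\end{gather*}
\item In n.5, $\G_s/\SU(2)$ covers the unit canonical bundle of the complex projective or hyperbolic plane. Let $\Theta=\beta+i\alpha$ be the tautological $2$-form, and let $\eta$ be the connection form, so that $d\Theta=i\eta\W\Theta$. Then $d\eta$ is a non-zero multiple of the K\"ahler form. Put $\zeta=ds$ and $W=\R\,d\eta$.
\end{enumerate}

In every case $d\alpha=\eta\W\beta$, and $F_1\coloneqq d\eta$ and $F_2\coloneqq d\zeta$ lie in $W$. All these $2$-forms belong to $\Lambda^2E^*$, where $E=\ker\eta\cap\ker\zeta$ has rank four. We regard the wedge product on $\Lambda^2E^*$ as a scalar product, normalized by $\alpha^2=1$. Then $\alpha$, $\beta$ and $W$ are mutually orthogonal, and $\beta^2=\varepsilon$, where $\varepsilon=-1$ in b) and $\varepsilon=1$ otherwise. The plane $W$ is Lorentzian in a) and positive definite in b).

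Let $a_0,b_0\in W$ satisfy $F_1\cdot a_0+F_2\cdot b_0=0$. For functions $r(t)$ and $u(t)$, the form
\begin{align*}
\f&=\eta\W a_0+\zeta\W b_0+d(r\alpha+u\,\eta\W\zeta)\\
&=u'\,dt\W\eta\W\zeta+dt\W r'\alpha+\eta\W(r\beta+a)+\zeta\W b
\end{align*}
is closed and invariant, where $a=a_0-uF_2$ and $b=b_0+uF_1$. The triple $(r'\alpha,r\beta+a,b)$ is positive provided that $r'\neq0$, $b^2>0$ and
\[
\delta\coloneqq\varepsilon r^2b^2+a^2b^2-(a\cdot b)^2>0.
\]
If moreover $u'$ has the correct sign, then $\f$ is definite by (L3). In that case $\partial_t$ is orthogonal to the orbits, the volume density of the orbits is proportional to $\sqrt\delta$, and
\begin{equation}\label{lapse}
|\partial_t|=|u'|^{1/3}\,|r'|^{2/3}\,\delta^{-1/6}.
\end{equation}
The metric is complete if $\int|\partial_t|\,dt$ diverges at both ends of $I$.

Suppose first that we are in c), or in a) with $z=0$ and two ideals of the same type. Then $F_2=0$ and $F_1^2>0$. Take $I=\R$, $a_0=b_0=0$, $r=e^t$ and $u=\exp(\pm e^{-t})$. Both choices give $u>0$, with opposite signs of $u'$, so one of them makes $\f$ definite. By \eqref{lapse}, $|\partial_t|$ is constant.

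In the remaining cases, there are $k\in\R$ and $b_0\in W$ such that
\[
b_0^2>0,\qquad kF_1+F_2\neq0,\qquad(kF_1+F_2)\cdot b_0=0.
\]
In b), take $k=1$. In a), it suffices to have $(kF_1+F_2)^2<0$. If $z=0$, then $F_1^2<0$ and $k=1$ works. If $z=1$, then $F_2^2=0\neq F_1\cdot F_2$, and a small $k$ of the appropriate sign works.

Put $a_0=kb_0$ and $u=t$. Let $\det$ be a unit area form on $W$, so that $a^2b^2-(a\cdot b)^2=-\varepsilon\det(a,b)^2$. Near $t=0$ we have
\[
\delta=\varepsilon\, b^2(r^2-\rho^2),\qquad\text{where }\rho\coloneqq\det(a,b)/\sqrt{b^2}.
\]
Here $\rho(0)=0$ and $\rho'(0)=\det(b_0,kF_1+F_2)/\sqrt{b_0^2}\neq0$. For a small $t_0\neq0$, let $I$ be the open interval with endpoints $t_0$ and $2t_0$, and set
\[
r=\rho\,\big(1+\varepsilon(t-t_0)^6(t-2t_0)^6\big).
\]
Then $\delta>0$ on $I$, and $r'$ is close to $\rho'(0)$, so the triple is positive. It can be deformed through positive triples to $(r'\alpha,r\beta,b)$ if $\varepsilon=1$, and to $(r'\alpha,a,b)$ if $\varepsilon=-1$. Both $r$ and $\det(a,b)$ change sign with $t_0$. Hence $\f$ is definite for one of the two signs of $t_0$. Since $\delta$ vanishes to order six at the ends of $I$, the metric is complete by \eqref{lapse}.

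Finally, if one of these metrics were Ricci-flat, the Riccati equation would make the sixth root of the volume density of the orbits a positive concave function of the arc length on $\R$, hence a constant. As $\delta$ is not constant, $\f$ is not parallel.
\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{remark}
In the second family above, $\int_I\sqrt\delta\,|\partial_t|\,dt<\infty$, so the quotients by cocompact lattices of $\G$ have finite volume. Thus, in Theorem \ref{B}, compactness of $\M/\G$ cannot be weakened to completeness and finite covolume.
\end{remark}

\section{Proof of Theorem \ref{B}}\label{S4}

We begin with existence. Case iv) is in \cite{PR}, and case iii) is obtained by letting $\G_s$ act on $\mathcal O\times S^1$. For case ii), let $\SL(2,\R)\times(\mathbb Z\ltimes\R^3)$ act on \eqref{FR}. For some of the groups \eqref{FR}, the second factor has a cocompact lattice \cite{FiRa}, and the action of $\SL(2,\R)$ on the corresponding quotient gives case i).

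Now let $\G$ be as in the statement. The metric is complete, since $\M/\G$ is compact. Passing to a subgroup of finite index, we assume that $\Ad(\G)$ acts on $\gg_s$ by inner automorphisms and on $\gz$ with determinant one. In particular, it acts trivially on $\gz$ if $\dim\gz=1$.

For $U,V,W\in\gg$, Cartan's formula gives
\begin{equation}\label{cartan}
\begin{split}
d\big(\f(U,V,\cdot)\big)&=\iota_{[U,V]}\f,\\
d\big(\f(U,V,W)\big)&=-\f\big([U,V]\W W+[V,W]\W U+[W,U]\W V,\cdot\big).
\end{split}
\end{equation}
Let $\mathcal P$ be the kernel of the bracket $\Lambda^2\gg_s\to\gg_s$. By Whitehead's lemmas, the homology complex $\Lambda^3\gg_s\to\Lambda^2\gg_s\to\gg_s\to0$ is exact, and it splits equivariantly. So \eqref{cartan} yields $\G$-equivariant linear maps $\lambda:\gg_s\to\Omega^1(\M)$ and $\nu:\mathcal P\to C^\infty(\M)$ with
\[
d\lambda_X=\iota_X\f,\qquad d\nu_\xi=\f(\xi,\cdot).
\]
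The map $\nu$ is the multi-moment map of \cite{MS}.

\begin{lemma}
The Lie algebra $\gg$ has no compact simple ideal.
\end{lemma}
\begin{proof}
Let $\{X_j\}$ be a $(-B)$-orthonormal basis of such an ideal. The form $\beta=\sum\lambda_{X_j}\W\iota_{X_j}\f\W\f$ is $\G$-invariant, and $d\beta=6\sum|\wh X_j|^2\,\vol$. This contradicts Lemma \ref{stokes}.
\end{proof}

We now apply Theorem \ref{A} to $\G^0$. The pairs n.8 and n.9 give case iv). The other pairs without compact simple ideals are treated in the next four subsections.

\subsection{Case n.1 with $\gg_s=\gsl(2,\R)$}
Here $\dim\gz\leq3$. For $Z\in\gz$, define $\mu_Z:\M\to\gg_s$ by $B(\mu_Z,[U,V])=\f(Z,U,V)$ for $U,V\in\gg_s$. By \eqref{cartan},
\begin{equation}\label{mu}
dB(\mu_Z,X)=\f(Z,X,\cdot),\qquad X\in\gg_s.
\end{equation}
We call $X\in\gg_s$ \emph{hyperbolic} if $B(X,X)>0$. In that case no element of $X+\gz$ is elliptic, so none of the corresponding vector fields has a zero.

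\begin{proposition}
The group $\Ad(\G)$ fixes no non-zero $Z\in\gz$. In particular $\dim\gz\neq1$, and $\gz=0$ if $\G$ has finitely many components.
\end{proposition}
\begin{proof}
Suppose that $Z\neq0$ is fixed, and let $\mu=\mu_Z$. The function $Q=B(\mu,\mu)$ is $\G$-invariant, so it has a maximum point $x$. By \eqref{mu}, $\wh Z$ and $\wh{\mu(x)}$ are linearly dependent at $x$. If $Q(x)>0$, then $\wh Z_x\neq0$ by the definition of $\mu$, and $\mu(x)-cZ\in\gg_x$ for some $c\in\R$. This is impossible, as $\mu(x)$ is hyperbolic. Thus $Q\leq0$.

Where $\wh Z\neq0$, the map $d\mu$ has rank at least two, because $\f(Z,X,\cdot)\neq0$ for all hyperbolic $X$. The zero set of $\wh Z$ has codimension at least two. Hence $\{\mu\neq0\}$ is connected and dense, and $\mu$ takes values in one closed half $\mathcal C$ of the double cone $\{B\leq0\}$.

Let $X=\mu(x)$ if this is non-zero, and let $X$ be any non-zero element of $\mathcal C$ otherwise. By the reverse Cauchy--Schwarz inequality,
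\[
-B(\mu(y),X)\geq\sqrt{Q(y)B(X,X)}\geq\sqrt{Q(x)B(X,X)}=-B(\mu(x),X)
\]
for all $y\in\M$. This contradicts Lemma \ref{max}. The last assertion follows by applying the result to $\G^0$.
\end{proof}

\begin{proposition}
The center $\gz$ is not two-dimensional.
\end{proposition}
\begin{proof}
Suppose that $Z_1,Z_2$ is a basis of $\gz$, and let $\mu_j=\mu_{Z_j}$. The $1$-form $\alpha=\f(Z_1,Z_2,\cdot)$ is closed and $\G$-invariant. It vanishes on the orbits by \eqref{mu}, since $\mu_1$ is constant along $\wh Z_2$.

\emph{Step 1: the action is locally free.} Each $\gg_x$ is abelian, since it is compactly embedded, and it has dimension at most two, since it embeds in $\gg_2$. As $\gh=0$, the slice at a singular point is either $\R\oplus\CC$ with a circle action or $\CC^2$ with a $\mathrm T^2$-action. The group $\G$ preserves the orientations of $\M$ and $\gg$. By the slice theorem, $\M/\G$ is then a compact oriented surface, smooth except for finitely many cone points and corners, and its boundary consists of the singular orbits. Near each orbit, $\alpha$ is the differential of an invariant function. So the integral of $\alpha$ over the boundary of $\M/\G$ is zero.

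Let $x$ lie over a smooth boundary point. Write $\gg_x=\R X$, and let $A$ be the action of $X$ on $T_x\M$. We have $X\notin\gz$, for otherwise $A$ would vanish on the four-dimensional orbit. Hence $\wh Z_1,\wh Z_2$ are independent at $x$, and $\ker A$ is spanned by them and by $w=\wh Z_1\times\wh Z_2$. The vector $w$ projects to a tangent vector of the boundary, and $\alpha(w)>0$.

Choose $0\neq U\in[X,\gg]$ and a unit vector $v$ orthogonal to $w$ and to the orbit. By (L2), the basis $(\wh Z_1,\wh Z_2,w,\wh U,A\wh U,v,Av)$ is negatively oriented. At $\exp_x(tv)$ we have $\wh X=tAv+O(t^2)$. Moreover, the orientation of the basis $(Z_1,Z_2,X,U,[X,U])$ of $\gg$ is independent of all choices, because $B([X,U],[X,U])>0$. It follows that the pair $(v,w)$ has the same orientation in $\M/\G$ at all smooth boundary points. Since $v$ points inwards, $\alpha$ has a constant non-zero sign along the oriented boundary. The boundary must therefore be empty.

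\emph{Step 2: the plane $\Span(\mu_1,\mu_2)$ is everywhere Lorentzian.} If $\mu_Z(x)=0$ for some $Z\neq0$, then $\iota_Z\f$ vanishes on the five-dimensional tangent space of the orbit at $x$. This is impossible for a $2$-form of rank six. So $\mu_1,\mu_2$ are independent, and the vectors induced at $x$ by $Z_1,\mu_1(x),Z_2,\mu_2(x)$ span a $4$-plane $D$. It is coassociative, since $\alpha|_D=0$ and $\f(Z_j,\mu_1,\mu_2)=B(\mu_j,[\mu_1,\mu_2])=0$.

Choose $V\in\gg_s$ with $B([\mu_1,\mu_2],V)=1$. The self-dual form $\sigma=\iota_V\f|_D$ satisfies $\sigma(Z_1,Z_2)=0$ and $\sigma(Z_j,\mu_k)=B([\mu_j,\mu_k],V)$. Hence $\sigma^2(Z_1,\mu_1,Z_2,\mu_2)>0$, and this basis of $D$ is positively oriented.

The function $Q=\det\big(B(\mu_j,\mu_k)\big)$ is $\G$-invariant. Let $x$ be a maximum point. After a unimodular change of basis in $\gz$, the matrix at $x$ is $\mathrm{diag}(p_1,p_2)$. It is non-zero, since $B$ has no totally isotropic plane. By \eqref{mu},
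\[
0=dQ_x=2\f(\xi,\cdot),\qquad\xi=p_2\,Z_1\W\mu_1(x)+p_1\,Z_2\W\mu_2(x).
\]
By (L2), $\xi\W\xi<0$, that is, $Q(x)=p_1p_2<0$. Thus $Q<0$ on $\M$.

\emph{Step 3: reduction.} Normalizing $[\mu_1,\mu_2]$, we obtain an equivariant map from $\M$ onto the hyperboloid of unit hyperbolic elements, on which $\G$ is transitive. Let $\N$ be the fiber over a point $X$. It is a $5$-manifold, and the stabilizer $\G_X$ is unimodular and acts cocompactly on it.

The functions $B(\mu_j,X)$ vanish on $\N$. By \eqref{mu}, $T\N$ is the common kernel of the two independent $1$-forms $\iota_{Z_j}\iota_X\f$. Consequently, the kernel of $\iota_X\f|_\N$ is $\Span(\wh X,\wh Z_1,\wh Z_2)$. Writing $X=[U,V]$, we have $\lambda_X=\f(U,V,\cdot)$, so $\lambda_X(Z_j)=B(\mu_j,X)=0$ on $\N$.

Define $\pi:\G_X\to\R$ by $\Ad(g)|_{\gg_s}=\exp(\pi(g)\ad X)$, and let $f\in C^\infty(\N)$ be given by Lemma \ref{stokes}. Then $\N'=f^{-1}(0)$ is a $4$-manifold transverse to $\wh X$, and the unimodular group $\ker\pi$ acts cocompactly on it. Let $\theta^1,\theta^2$ be the $1$-forms on $\N'$ which are dual to $\wh Z_1,\wh Z_2$ and vanish on their orthogonal complement. The $3$-forms $d\theta^j\W\lambda_X$ are annihilated by $\wh Z_1$ and $\wh Z_2$, so they are zero. Therefore
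\[
d(\theta^1\W\theta^2\W\lambda_X)=\theta^1\W\theta^2\W\iota_X\f,
\]
which is a volume form on $\N'$. Since $\theta^1\W\theta^2\W\lambda_X$ is invariant under $\ker\pi$, this contradicts Lemma \ref{stokes}.
\end{proof}

We are left with cases i) and ii) of the theorem.

\subsection{Cases n.2--5}

\begin{proposition}
The pairs n.$2$--$5$ do not occur.
\end{proposition}
\begin{proof}
Here $\gg_s$ is $2\gsl(2,\R)$, $\su(2,1)$ or $\gsl(2,\CC)$, and $\Ad(\G)$ is the group of inner automorphisms of $\gg$. Choose $X\in\gh$ acting on $T_p\M$ with rank four and eigenvalues $0,\pm i$. Its component in $\gg_s$ is regular, and its stabilizer $\G_X$ is unimodular. Fix a Cartan decomposition $\gg_s=\gk\oplus\gp$ with $X\in\gk\oplus\gz$. No non-zero element of $\gp$ is elliptic, so the evaluation map $\gp\to T_x\M$ is injective for every $x$.

Let $\F\ni p$ be the union of the three-dimensional components of the zero set of $\wh X$. By (L2), it is a closed associative submanifold. Since $\ad X$ has the eigenvalue $i$ on $\gp$, the action $A$ of $X$ on $T_x\M$ has eigenvalues $0,\pm i$ for every $x\in\F$. In particular, $|\nabla\wh X|$ is constant on $\F$.

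We claim that $\F/\G_X$ is compact. Let $C\subset\M$ be a compact set meeting every $\G$-orbit. If $g\F$ meets $C$, then the vector field of $\Ad(g)X$ vanishes at a point of $C$, where its covariant derivative has a fixed norm. Such elements $\Ad(g)X$ form a bounded subset of the closed orbit $\Ad(\G)X\cong\G/\G_X$. So all these $g$ lie in $C'\G_X$ for some compact $C'\subset\G$, and $\F\subseteq\G_X(C')^{-1}C$. This proves the claim.

Suppose that $\gg_s=2\gsl(2,\R)$ or $\su(2,1)$. Then $\Ad(\G_X)$ is compact, and $\gp$ is the sum of two root planes. Take non-zero $U_1,U_2$, one in each plane, and put
\[
\xi=U_1\W U_2+[X,U_1]\W[X,U_2].
\]
Then $\xi\in\mathcal P$. This is clear for $2\gsl(2,\R)$. For $\su(2,1)$, we have $\gp=\CC^2$, $\ad X=\mathrm{diag}(i,-i)$ and $[iU_1,iU_2]=[U_1,U_2]$. By equivariance and the claim, $\nu_\xi(\F)$ is compact, so $\nu_\xi|_\F$ has a critical point. On the other hand, at each point of $\F$ the space $\gp$ maps isomorphically onto the normal space, and there
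\[
\xi\W\xi=-2\,\wh U_1\W A\wh U_1\W\wh U_2\W A\wh U_2>0
\]
by (L2). Again by (L2), $d\nu_\xi=\f(\xi,\cdot)$ does not vanish on $T\F$, a contradiction.

Suppose that $\gg_s=\gsl(2,\CC)$. Let $Y=iX_0$, where $X_0$ is the component of $X$ in $\gg_s$. The group $\Ad(\G_X)\cong\CC^*$ fixes $Y$, and there is a homomorphism $\pi:\G_X\to\R$ with $d\pi(Y)=1$. Let $f\in C^\infty(\F)$ be given by Lemma \ref{stokes}. Then $\lambda_Y\W df$ is $\G_X$-invariant, and on $\F$
\[
d(\lambda_Y\W df)=\iota_Y\f\W df=df(Y)\,\f=\f.
\]
As $\f|_\F$ is a volume form, this contradicts Lemma \ref{stokes}.
\end{proof}

\subsection{Cases n.6 and n.7}\label{coh1}
In this subsection and the next, $\G^0$ acts with cohomogeneity one. Let $\gamma:\R\to\M$ be a unit speed geodesic orthogonal to the orbits. The pull-back of $\f$ by $(g,t)\mapsto g\gamma(t)$ is $dt\W\omega_t+\psi_t$, where $\omega_t$ and $\psi_t$ are left-invariant forms on $\G^0$ with
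\begin{equation}\label{evol}
d\psi_t=0,\qquad\psi_t'=d\omega_t.
\end{equation}
The space $\M/\G^0$ is a line, a circle, a half-line or a segment. It is not a half-line, because $\G$ acts on it isometrically and cocompactly. Hence either all orbits have dimension six, or we can parametrize $\gamma$ so that, for some $t_1>0$,
\begin{equation}\label{sing}
\dim\G^0\cdot\gamma(t)<6\ \text{ for }t=0,t_1,\qquad\dim\G^0\cdot\gamma(t)=6\ \text{ for }0<t<t_1.
\end{equation}

\begin{proposition}
For the pairs n.$6$ and n.$7$, conclusion {\rm iii)} of Theorem \ref{B} holds.
\end{proposition}
\begin{proof}
Here $\gg$ is $\su(2,1)$ or $\so(4,1)$. If all orbits have dimension six, then $(g\mathrm H,t)\mapsto g\gamma(t)$ is a local diffeomorphism $\mathcal O\times\R\to\M$. The pulled back metric is complete and $\mathcal O$ is simply connected, so this is the universal cover. It remains to exclude \eqref{sing}.

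Assume \eqref{sing}. The isotropy subalgebras at $\gamma(0)$ and $\gamma(t_1)$ are compactly embedded and strictly contain $\gh$. So both coincide with the unique maximal compactly embedded subalgebra $\gk\supset\gh$. For $0<t<t_1$, the complex structure $J=\gamma'(t)\times\cdot$ on $\gg/\gh$ is $\gh$-invariant, and the three weights of $\gt^2$ with respect to it have sum zero. This determines $J$ up to sign, so $J$ does not depend on $t$.

The invariant $3$-forms on $\gg/\gh$ are the real parts of the $(3,0)$-forms, and the non-zero ones have trivial kernel. Thus $\psi_0=\psi_{t_1}=0$. The invariant $2$-forms are of type $(1,1)$, and they form a space of dimension three in n.6 and two in n.7. The closed ones are $B(V,[\cdot,\cdot])$ with $V$ in the center of $\gh$, and they form a hyperplane. By \eqref{evol}, we have $\psi_t=f(t)\psi$ for a fixed $\psi\neq0$, where $f(0)=f(t_1)=0$ and $f\neq0$ on $(0,t_1)$.

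Let $\mathcal C$ be the convex set of non-zero semi-positive invariant $2$-forms whose kernel contains $\gk/\gh$. It contains $\omega_0$ and $\omega_{t_1}$. Indeed, these are limits of positive forms, and they are non-zero because the non-degenerate form $\iota_{\gamma'}\f$ on $(\gamma')^\perp$ cannot vanish on a $4$-plane.

No element of $\mathcal C$ is closed. For a closed one, $V$ would centralize $\gk$. In n.7 this forces $V=0$. In n.6, the weight of $V$ on $\gk/\gh$ is zero, so its other two weights are opposite. Since $B$ is positive on the corresponding root planes, the form $B(V,[\cdot,\cdot])$ is indefinite.

From $d\omega_t=f'(t)\psi$ and the convexity of $\mathcal C$, we conclude that $f'(0)f'(t_1)>0$. This is impossible at two consecutive zeros of $f$.
\end{proof}

\subsection{Case n.1 with $\gg=2\gsl(2,\R)$ or $\gsl(2,\CC)$}
We keep the notation of Subsection \ref{coh1}, and we exclude both alternatives given there. In the first case we write $\gg=\gs_1\oplus\gs_2$.

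\begin{proposition}
The action is not locally free.
\end{proposition}
\begin{proof}
Suppose that it is. For $X\in\gg$, let $X^\dagger=X_1-X_2$ if $X=X_1+X_2\in\gs_1\oplus\gs_2$, and let $X^\dagger=iX$ if $\gg=\gsl(2,\CC)$. Then $X\W X^\dagger\in\mathcal P$, and
\[
q_x(X)\coloneqq\nu_{X\W X^\dagger}(x)
\]
is a quadratic form on $\gg$ depending equivariantly on $x$. In the first case $q_x(X)=2B(T_xX_1,X_2)$ for a linear map $T_x:\gs_1\to\gs_2$. In the second case $q_x$ is Hermitian. Write $q_t=q_{\gamma(t)}$. We claim:

\smallskip
$(*)$ \emph{If $b$ is an $\ad(\gg)$-invariant quadratic form, $X\in\ker(q_t-b)$ and $X\W X^\dagger\neq0$, then $q_t'(X)\neq0$.}
\smallskip

Indeed, for $U\in\gg$, the derivative of $x\mapsto q_x(X)$ along $\wh U$ at $\gamma(t)$ is $-2q_t([U,X],X)=-2b([U,X],X)=0$. The differential of this function is $\f(X,X^\dagger,\cdot)$, which is non-zero. So it does not vanish on $\gamma'(t)$.

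For $m\neq0$, let $b_m=mB|_{\gs_1}+B|_{\gs_2}$ in the first case, and $b_m=mB$ in the second. In the first case, $\ker(q_x-b_m)$ is defined by $X_2=T_xX_1$ and $T_x^*X_2=mX_1$, where $T_x^*$ is the $B$-adjoint. It is non-trivial exactly when $m$ is an eigenvalue of $T_x^*T_x$. In both cases, every non-zero $X\in\ker(q_x-b_m)$ satisfies $X\W X^\dagger\neq0$.

Let $\Sigma$ be the set of $m\neq0$ such that $q_x-b_m$ is degenerate for some $x\in\M$. Since $\M/\G$ is compact, $\Sigma$ is bounded and closed in $\R\smallsetminus\{0\}$. It is also open. Indeed, if $q_t-b_m$ is degenerate, then $q_t'$ is definite on its kernel by $(*)$. Hence, for small $\epsilon>0$, the two forms $q_{t\pm\epsilon}-b_m$ are non-degenerate and have different signatures. This property persists when $m$ is varied slightly. Therefore $\Sigma=\emptyset$.

It follows that every $q_x$ is degenerate. In the first case, $T_x^*T_x$ acts on a three-dimensional space, so it has a real eigenvalue, which must be zero. In the second case, a non-degenerate Hermitian form has even real index, whereas $q_x-mB$ has index three for large $m$.

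On an interval where $q_t$ has constant rank, we can now choose a smooth curve $X(t)\in\ker q_t$ with $X\W X^\dagger\neq0$. Differentiating $q_t(X(t))=0$ gives $q_t'(X(t))=0$. This contradicts $(*)$ with $b=0$.
\end{proof}

\begin{proposition}
The alternative \eqref{sing} does not hold.
\end{proposition}
\begin{proof}
Suppose that it does. For $0<t<t_1$, evaluation identifies $\gg$ with $\gamma'(t)^\perp$. So $\iota_{\gamma'(t)}\vol$ defines an orientation of $\gg$, independent of $t$, which we represent by $o\in\Lambda^6\gg^*$. By studying the singular point $x=\gamma(0)$, we will express this orientation in terms of any one of the forms $\psi_t$, $0<t<t_1$, by a rule depending only on $\G^0$. The same rule applies to the reversed geodesic, which defines the opposite orientation. This will be the desired contradiction. We write $\doteq$ for equality up to a non-zero factor whose sign depends only on conventions.

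Let $\chi=B([\cdot,\cdot],\cdot)$ be the Cartan $3$-form. By \eqref{evol} and the unimodularity of $\gg$, the form $\psi_t\W\chi$ is independent of $t$.

The isotropy group at $x$ acts transitively, with finite stabilizers, on the unit sphere of the normal space. So $\gg_x$ is $\R$ or $\su(2)$. Let $v=\gamma'(0)$.

If $\gg_x=\R X$, let $A$ be the action of $X$ on $T_x\M$. The normal space is $\Span(v,Av)$. Let $e$ be the unit vector in the direction of $v\times Av$, and use the notation of (L1). Then $Ae=0$, and $Av=a_3Jv$ with $a_3>0$. The tangent space of the orbit is $\R e\oplus E$, where $E$ is a complex $2$-plane. The complex eigenvalues $ia_1,ia_2$ of $A|_E$ satisfy $a_1+a_2=-a_3<0$. Pulling forms back to $\gg$, and using $\wh X_{\gamma(t)}=tAv+O(t^2)$, we obtain
\begin{equation}\label{edge}
\psi_0=e^\flat\W\sigma,\qquad\iota_Xo\doteq e^\flat\W\sigma^2.
\end{equation}

\smallskip
\emph{a) The case $\gg=2\gsl(2,\R)$.} Here $\gg_x=\R X$ with $X=X_1+X_2$. Put $\kappa_j=\iota_{X_j}\chi$. If $X_j\neq0$, then $[X_j,\gs_j]$ maps to an $A$-invariant real plane in $E$ on which $A$ is invertible. This plane is a complex line, because $a_1\neq-a_2$. We number the eigenvalues so that $A=a_jJ$ on it. The kernel of $\kappa_j$ is the centralizer of $X_j$, which maps onto the sum of $\R e$ and a complementary complex line in $E$. Since $B$ is positive on $[X_j,\gs_j]$, the form $\kappa_j$ is a semi-definite $(1,1)$-form on $E$ with the sign of $a_j$. Hence $\psi_0\W\kappa_j$ is a positive multiple of $a_j\,e^\flat\W\sigma^2$.

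We claim that $a_j<0$ whenever $X_j\neq0$. If $X_2=0$, then $a_2=0$ and $a_1<0$, and similarly if $X_1=0$. If both are non-zero, then $B(X_j,X_j)<0$. So there are $k_1,k_2>0$ such that $\theta=k_1B(X_1,\cdot)-k_2B(X_2,\cdot)$ vanishes on $X$. It also vanishes on $[X,\gg]$, so it is a multiple of $e^\flat$, and $\psi_0\W\theta=0$. Differentiating gives $\psi_0\W(k_1\kappa_1-k_2\kappa_2)=0$. Thus $a_1$ and $a_2$ have the same sign, and the claim follows.

Consequently, $\iota_X(\psi_0\W\chi)=-\psi_0\W(\kappa_1+\kappa_2)$ is a positive multiple of $e^\flat\W\sigma^2$. By \eqref{edge}, $o\doteq\psi_0\W\chi=\psi_t\W\chi$, as required.

\smallskip
\emph{b) The case $\gg=\gsl(2,\CC)$, $\gg_x=\su(2)$.} The normal space is $D\cong\CC^2$, so $\G^0=\SL(2,\CC)$. The tangent space of the orbit is the fixed space of $-1\in\SU(2)$. Hence it is associative, and $\psi_0$ is the pull-back of its volume form. The algebra $\gg_x$ acts non-trivially on $D^\perp\cong\Lambda^2_+D^*$, so it acts on $D$ as the self-dual ideal of $\so(D)$. This determines $\vol_D$ in terms of the action: the $3$-form $(U_1,U_2,U_3)\mapsto\vol_D(v,U_1v,U_2v,U_3v)$ on $\gg_x$ is $\doteq\chi|_{\gg_x}$. By (L2), we get $o\doteq\psi_0\W\chi=\psi_t\W\chi$.

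\smallskip
\emph{c) The case $\gg=\gsl(2,\CC)$, $\gg_x=\R X$.} Identify $\gg=\so(3,1)$ with $\Lambda^2V$, where $V=\R^{3,1}$, and fix an identification $\Lambda^4V=\R$. After rescaling, $X=e_1\W e_2$ generates the rotations of a spacelike plane $P$ with orthonormal basis $e_1,e_2$, and $Xe_1=e_2$. Then $|a_1|=|a_2|=1$, so $a_1=a_2=-1$ and $a_3=2$. In particular $\exp(2\pi X)$ acts trivially, and $\G^0=\SO_0(3,1)$. Thus b) and c) cannot occur at the two ends of the same geodesic.

For a symmetric bilinear form $L$ on $V$, regard bivectors as maps $V^*\to V$ and $L$ as a map $V\to V^*$, and set
\[
[U_1,U_2]_L=U_1LU_2-U_2LU_1,\qquad\Psi_L(U_1,U_2,U_3)=[U_1,U_2]_L\W U_3.
\]
When $L$ is non-degenerate, this is the bracket of $\so(V,L)$, for which the wedge product is an invariant pairing. So $\Psi_L$ is a $3$-form for such $L$, and by continuity for all $L$. We have
\[
[u\W v_1,u\W v_2]_L=L(u,v_1)\,u\W v_2-L(u,v_2)\,u\W v_1-L(u,u)\,v_1\W v_2,
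\]
and therefore
\begin{equation}\label{L}
\Psi_L(u\W v_1,u\W v_2,u\W v_3)=-L(u,u)\;u\W v_1\W v_2\W v_3.
\end{equation}
The forms $\Psi_L$ thus form a ten-dimensional space, and they vanish on $\Lambda^2V'$ for every hyperplane $V'\subset V$. They are the only $3$-forms with this property, since $\Lambda^3(\Lambda^2V)^*$ is the sum of two irreducible ten-dimensional $\SL(V)$-modules.

By \eqref{evol}, the integral of $\psi_t$ over a maximal compact subgroup of $\G^0$ depends neither on $t$ nor on the subgroup. It is zero, because $\iota_X\psi_0=0$. Hence $\psi_t$ vanishes on $\Lambda^2V'$ for every spacelike hyperplane $V'$, and by analyticity for every hyperplane. So $\psi_t=\Psi_{L_t}$ for a smooth family $L_t$.

For $0<t<t_1$, the form $L_t$ has signature $(3,1)$ or $(1,3)$. Indeed, $\iota_U\psi_t$ has rank four for all $U\neq0$, by (L1). If $L_t(u,\cdot)=0$ with $u\neq0$, then $u\W V$ is a three-dimensional abelian subalgebra for $[\cdot,\cdot]_{L_t}$. If $L_t$ is definite or of signature $(2,2)$, then $\so(V,L_t)$ is the sum of two three-dimensional ideals. In either situation some $\iota_U\psi_t$ with $U\neq0$ would have rank at most two. There is therefore a unique sign $\varepsilon$, independent of $t\in(0,t_1)$, such that $\varepsilon L_t$ has signature $(3,1)$.

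The centralizer of $X$ is $\R X\oplus\Lambda^2P^\perp$, so there is $Y\in\Lambda^2P^\perp$ with $\wh Y_x=e$. Given $0\neq u\in P^\perp$, write $Y=u\W u'$, and let $U=u\W e_1$. Then $[X,U]=u\W e_2$, and \eqref{edge} and \eqref{L} give
\[
-L_0(u,u)\;X\W Y=\psi_0(U,[X,U],Y)=\sigma(\wh U,A\wh U)=-|\wh U|^2<0.
\]
So, for small $t$, the form $L_t$ is definite on the plane $P^\perp$, with the sign of $X\W Y$. Hence $\varepsilon$ is the sign of $X\W Y=e_1\W e_2\W u\W u'$.

Finally, \eqref{edge} gives
\[
o(e_1\W e_2,\ u\W u',\ u\W e_1,\ u\W e_2,\ u'\W e_1,\ u'\W e_2)\doteq1.
\]
Since $\det\Lambda^2S=(\det S)^3$ for $S\in\mathrm{GL}(V)$, the orientation of this basis of $\Lambda^2V$ is $\varepsilon$ times a fixed one. The orientation $o$ is thus determined by $\varepsilon$, hence by $\psi_t$, as required.
\end{proof}

The last two propositions exclude the pairs $(2\gsl(2,\R),0)$ and $(\gsl(2,\CC),0)$. This completes the proof of Theorem \ref{B}.

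\begin{thebibliography}{99}

\bibitem{Bry} R.~L.~Bryant. Some remarks on G$_2$-structures. In \emph{Proceedings of G\"okova Geometry-Topology Conference 2005}, 75--109, 2006.

\bibitem{ClSw} R.~Cleyton and A.~Swann. Cohomogeneity-one G$_2$-structures. \emph{J. Geom. Phys.} {\bf44}, 202--220, 2002.

\bibitem{FiRa} A.~Fino and A.~Raffero. Closed G$_2$-structures on non-solvable Lie groups. \emph{Rev. Mat. Complut.} {\bf32}, 837--851, 2019. arXiv:1712.09664.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic partial differential equations of second order}. Second edition, Springer, 1983.

\bibitem{HL} R.~Harvey and H.~B.~Lawson. Calibrated geometries. \emph{Acta Math.} {\bf148}, 47--157, 1982.

\bibitem{HN} M.~Haskins and J.~Nordstr\"om. Cohomogeneity-one solitons in Laplacian flow: local, smoothly-closing and steady solitons. arXiv:2112.09095.

\bibitem{Joy} D.~D.~Joyce. \emph{Compact manifolds with special holonomy}. Oxford University Press, 2000.

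\bibitem{MS} T.~B.~Madsen and A.~Swann. Multi-moment maps. \emph{Adv. Math.} {\bf229}, 2287--2309, 2012.

\bibitem{Pal} R.~S.~Palais. On the existence of slices for actions of non-compact Lie groups. \emph{Ann. of Math.} {\bf73}, 295--323, 1961.

\bibitem{PR1} F.~Podest\`a and A.~Raffero. On the automorphism group of a closed G$_2$-structure. \emph{Q. J. Math.} {\bf70}, 195--200, 2019. arXiv:1801.06674.

\bibitem{PR2} F.~Podest\`a and A.~Raffero. Homogeneous symplectic half-flat 6-manifolds. \emph{Ann. Global Anal. Geom.} {\bf55}, 1--15, 2019.

\bibitem{PR} F.~Podest\`a and A.~Raffero. Closed G$_2$-structures with a transitive reductive group of automorphisms. \emph{Asian J. Math.} {\bf25}, 897--910, 2021. arXiv:1911.13052.

\bibitem{YZ} C.~Yao and Z.~Zhou. Closed G$_2$-structures with $\mathbb T^3$-symmetry and hypersymplectic structures. arXiv:2601.13747.

\end{thebibliography}

\end{document}
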